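\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tip}{\operatorname{tip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cat}{\mathrm{Cat}}

\begin{document}

\title{Classifying endpoint-homogeneous fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brian and Gril Rogina attached to each endpoint-homogeneous fan $F$ a set $EPG(F)\sub[0,1]$, listed the sets that occur for smooth fans, and conjectured that each nonempty set on the list comes from only one smooth fan.

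We prove that their list remains complete when smoothness is dropped. We then settle the conjecture for every set: it holds for exactly eight. The endpoint-homogeneous smooth fans with a given finite invariant containing $0$ are classified by finite semigroups, and every infinite set on the list outside the eight comes from continuum many fans. Finally, endpoint-homogeneous smooth fans cannot be classified by countable structures, even with $EPG(F)$ fixed.
\end{abstract}

\maketitle

\section{Introduction}

A fan is a continuum made of arcs, its \emph{blades}, that run from a common top to its endpoints. It is \emph{endpoint-homogeneous} if its homeomorphism group acts transitively on the endpoints. The simple $n$-ods, the Cantor fan and the Lelek fan all have this property.

In such a fan $F$, the endpoints accumulate on all blades in the same pattern. Identifying a blade with $[0,1]$, with the top at $0$, turns this pattern into a closed set $EPG(F)\sub[0,1]$, well defined up to increasing homeomorphisms of $[0,1]$. The main theorem of Brian and Gril Rogina \cite{BG} says that a closed set $X$ is the invariant of an endpoint-homogeneous \emph{smooth} fan exactly when
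\begin{itemize}
\item[$\circ$] $X$ is one of $\emptyset$, $\{1\}$, $[0,1]$, or
\item[$\circ$] $0\in X$ and $1$ is not a limit point of $X$.
\end{itemize}
Call these sets \emph{allowed}, and let $\nu(X)$ be the number of homeomorphism types of endpoint-homogeneous smooth fans with invariant $X$. Brian and Gril Rogina conjectured that $\nu(X)=1$ for every nonempty allowed $X$, which would classify these fans. They also asked which sets occur without smoothness \cite[Problems 7.1 and 7.6]{BG}.

We settle both questions. The results are as follows.
\begin{enumerate}
\item The invariant of every endpoint-homogeneous fan, smooth or not, is an allowed set.
\item Up to increasing homeomorphisms, $\nu(X)=1$ for exactly eight sets:
\begin{gather*}
\{1\},\quad [0,1],\quad \{0\},\quad \{0,1\},\\
\{0,\tfrac12\},\quad \{0,\tfrac12,1\},\quad \{0\}\cup[\tfrac13,\tfrac23],\quad \{0,1\}\cup[\tfrac13,\tfrac23].
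\end{gather*}
For every other nonempty allowed $X$, we have $1<\nu(X)<\aleph_0$ if $X$ is finite, and $\nu(X)=2^{\aleph_0}$ if $X$ is infinite.
\item If $X$ is finite and contains $0$, the fans counted by $\nu(X)$ correspond bijectively to an explicit family of finite semigroups. For instance, $\nu(\{0,\frac13,\frac23\})=6$.
\item There is an $X$ for which homeomorphism of endpoint-homogeneous smooth fans with invariant $X$ is not classifiable by countable structures.
\end{enumerate}
By (4), the conjecture cannot be repaired by replacing $EPG(F)$ with any countable structure obtained from $F$ in a Borel way. We also answer \cite[Problem 7.7]{BG}, by finding a smooth fan that has the same pattern on all blades but is not endpoint-homogeneous.

Uniqueness was already known for the first four sets in (2). For $[0,1]$ it is the uniqueness of the Lelek fan \cite{BO,Ch}; for the other three see \cite{AHJ} and \cite[Section 7]{BG}.

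Several of our methods have earlier sources. The construction in Section 3 generalizes the self-similar combs of \cite[Section 5]{BG}, from which we also take the exchange of clopen pieces and the product with a Cantor set. Acosta, Hoehn and Pacheco Ju\'arez \cite{AHJ} applied the theorems of Effros and of Krasinkiewicz and Minc to $\frac13$- and $\frac14$-homogeneous fans. Section 4 uses the same two tools, together with Baire category, which \cite{BG} used in the smooth case. The proof of (4) follows the strategy used by Krupski and Vejnar \cite{KV} for rim-finite compacta.

References to \cite{BG} are to its arXiv version, two remarks of which are affected by our results. Its introduction mentions non-smooth endpoint-homogeneous fans whose invariants are not allowed. By (1) there are none; the example with invariant $[\frac12,1]$ given there is not endpoint-homogeneous, as its authors point out. Its last section announces uniqueness for the convergent sequences determined by the points $1/n$. By (2), this cannot hold without further hypotheses.

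\section{Definitions and notation}

We write $I=[0,1]$ and $\N=\{1,2,\dots\}$, and $K$ is the Cantor set.

\begin{definition}
A \emph{dendroid} is an arcwise connected metric continuum in which any two subcontinua have connected intersection. The unique arc joining $x$ to $y$ is denoted $[x,y]$. An \emph{endpoint} is a point that is an end of every arc containing it. A \emph{fan} is a dendroid $F$ in which exactly one point $t$, the \emph{top}, is the center of a simple triod. Its set of endpoints is $E(F)$, and its \emph{blades} are the arcs $[t,e]$ with $e\in E(F)$.
\end{definition}

We use the following standard facts. A subcontinuum containing $x$ and $y$ contains $[x,y]$. Each $x\ne t$ lies on exactly one blade, whose endpoint we call $\tip(x)$. In particular, a subcontinuum missing $t$ lies in a single blade.

Order $F$ by putting $x\le y$ when $x\in[t,y]$. A set $U$ is an \emph{upper set} if $x\in U$ and $x\le y$ imply $y\in U$. The homeomorphism group $H(F)$ is Polish in the uniform topology, and it preserves the order.

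A fan is \emph{smooth} if $x_k\to x$ implies $[t,x_k]\to[t,x]$ in the Hausdorff metric. Equivalently, it embeds in the Cantor fan $(K\times I)/(K\times\{0\})$; see \cite[Theorem 2.7]{BG}. Such an embedding gives continuous coordinates $\kappa:F\setminus\{t\}\to K$ and $\rho:F\to I$. The first identifies the blade of a point. The second, the \emph{height}, vanishes at $t$ and is strictly increasing on each blade. The order of a smooth fan is closed in $F\times F$.

\begin{definition}
A fan $F$ is \emph{$X$-EPG} if each blade $B$ admits a homeomorphism $\phi:I\to B$ with $\phi(0)=t$ and $\phi[X]=B\cap\cl{E(F)\setminus B}$. We then write $EPG(F)=X$.
\end{definition}

Every endpoint-homogeneous fan is $X$-EPG for some closed $X$. We need three classical theorems.

\begin{theorem}[Krasinkiewicz and Minc {\cite[Theorems 3.5 and 4.1]{KM}}]\label{thm:KM}
Every dendroid has an endpoint with arbitrarily small open neighborhoods whose complements are connected.
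\end{theorem}

\begin{theorem}[Effros \cite{Ef}]\label{thm:Effros}
Let a Polish group act continuously and transitively on a Polish space. If $x_k\to x$, then there are group elements $h_k\to\id$ with $h_k(x)=x_k$.
\end{theorem}

\begin{theorem}[Nachbin {\cite[Chapter I]{Na}}]\label{thm:Nachbin}
Let $P$ be a compact Hausdorff space with a closed partial order. Every continuous order-preserving map from a closed subset of $P$ into $I$ extends to a continuous order-preserving map $P\to I$.
\end{theorem}

\section{Smooth fans from words}

All our examples come from one construction. Its blades are indexed by words, and a family of maps prescribes how they converge to each other.

\begin{definition}
Let $\Lambda$ be a countably infinite alphabet and $W$ the set of finite words over $\Lambda$, including the empty word $\emptyset$. Let $\s=\langle s_\lambda:\lambda\in\Lambda\rangle$ be a family of continuous nondecreasing maps $I\to I$ fixing $0$. Put $s_\emptyset=\id$ and $s_{\lambda_1\dots\lambda_k}=s_{\lambda_1}\circ\dots\circ s_{\lambda_k}$. We call $\s$ a \emph{system} if there is an $N$ such that $s_w\equiv0$ whenever $|w|\ge N$.

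Given a system, define $\gamma_w:I\to I^W$ for $w\in W$ by
\[
\gamma_w(y)_v=\begin{cases}s_u(y)&\text{if }w=vu,\\ 0&\text{if $v$ is not a prefix of $w$.}\end{cases}
\]
Let $F(\s)=\bigcup_w\gamma_w[I]$, and let $t$ be the zero of $I^W$. If $C$ is a singleton or a Cantor set, let $F(\s,C)$ be $F(\s)\times C$ with $\{t\}\times C$ collapsed to a point, again called $t$. The image of $(\gamma_w(y),c)$ is denoted $\gamma_{w,c}(y)$.
\end{definition}

For $y>0$, the longest word at which $\gamma_w(y)$ is nonzero is $w$, and the value there is $y$. So the sets $\gamma_{w,c}[I]$ are arcs meeting only at $t$.

\begin{lemma}\label{lem:limits}
Every sequence of points $\gamma_{w_k,c_k}(y_k)$ has a subsequence along which $c_k\to c$, $y_k\to y$, and one of the following holds.
\begin{itemize}
\item[(I)] The word $w_k=w$ is constant. Then the limit is $\gamma_{w,c}(y)$.
\item[(II)] $|w_k|\to\infty$. Then the limit is $t$.
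\item[(III)] $w_k=v\lambda_ku_k$, where $v$ and $|u_k|$ are constant, the letters $\lambda_k$ are distinct, and $s_{\lambda_ku_k}(y_k)$ converges to some $z$. Then the limit is $\gamma_{v,c}(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
If the lengths are unbounded, we can arrange (II). Otherwise, make the length constant and the letters in each position either constant or distinct. A further subsequence satisfies (I) or (III).

The limit in (I) is clear. In (II), the coordinate at $v$ vanishes once $|w_k|\ge|v|+N$. In (III), the points $\gamma_{w_k}(y_k)$ and $\gamma_v(s_{\lambda_ku_k}(y_k))$ agree at every prefix of $v$. At any other coordinate, both vanish for all but at most one $k$.
\end{proof}

Thus $F(\s,C)$ is compact, and a map defined on it is continuous as soon as it respects these three kinds of limits.

\begin{definition}
Let $Y$ be compact, with $0\in Y\sub[0,1)$. A system is \emph{adapted to $Y$} if $s_\lambda[Y\cup\{1\}]\sub Y$ for every $\lambda$, and every point of $Y$ has the form $\lim_k s_{\lambda_k}(1)$ with the $\lambda_k$ distinct.
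\end{definition}

\begin{theorem}\label{thm:words}
For every system $\s$, the space $F(\s,C)$ is an endpoint-homogeneous smooth fan with blades $\gamma_{w,c}[I]$. If $\s$ is adapted to $Y$, then the maps $\gamma_{w,c}$ witness that this fan is $Y$-EPG when $C$ is a singleton, and $(Y\cup\{1\})$-EPG when $C$ is a Cantor set.
\end{theorem}

\begin{proof}
Let $\iota(w)\in2^W$ be the indicator of the set of prefixes of $w$. Choose positive numbers $a_v$, $v\in W$, with sum $1$. The map
\[
\gamma_{w,c}(y)\mapsto\Big((\iota(w),c),\ \sum_v a_v\gamma_w(y)_v\Big)
\]
into the cone over $2^W\times C$ is injective, because the sum is strictly increasing in $y$. It is continuous by Lemma~\ref{lem:limits}, since $\iota(w_k)\to\iota(v)$ in case (III). Hence $F(\s,C)$ is a subcontinuum of a Cantor fan, and so it is a smooth fan with the stated blades.

Fix a nonempty word $w$. Let $P$ be the set of words, including $\emptyset$, that do not begin with the first letter of $w$. The sets $P$ and $wP$ are disjoint. Let $\pi$ be the involution of $W$ that exchanges $v$ with $wv$ for $v\in P$ and fixes all other words. It changes lengths by at most $|w|$. If the letters $\lambda_k$ are distinct, then for each $v$ and all large $k$, the word $v\lambda_ku_k$ lies in $P$ exactly when $v$ does, and likewise for $wP$. Therefore $\pi(v\lambda_ku_k)=\pi(v)\lambda_ku_k$ for large $k$.

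By Lemma~\ref{lem:limits}, the involution $\gamma_{v,c}(y)\mapsto\gamma_{\pi(v),c}(y)$ is a homeomorphism. It sends $\gamma_{\emptyset,c}(1)$ to $\gamma_{w,c}(1)$. Homeomorphisms of $C$ also act on the fan, so the fan is endpoint-homogeneous.

Suppose $\s$ is adapted to $Y$. Then $s_w(1)\in Y$ for $w\neq\emptyset$, so limits of endpoints of kinds (II) and (III) have the form $\gamma_{v,c}(y)$ with $y\in Y$. Conversely, each such point is a limit of endpoints $\gamma_{v\lambda_k,c}(1)$. Sequences of distinct endpoints of kind (I) exist only if $C$ is a Cantor set, and then their limits are precisely the endpoints.
\end{proof}

Let $M=\max Y$. For $y\in Y$, define the \emph{basic map}
\[
b_y(x)=y\cdot\max\Big\{0,\frac{x-M}{1-M}\Big\}.
\]
Taking the $b_y$ for $y$ in a countable dense subset of $Y$, each infinitely often, gives a system adapted to $Y$. We call it a \emph{basic system}. Together with the $n$-ods, the Cantor fan and the Lelek fan, this recovers the result of \cite{BG} that every allowed set occurs.

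\section{Sets that never occur}

No smoothness is assumed in this section. The next lemma takes its place.

\begin{lemma}\label{lem:upper}
In an endpoint-homogeneous fan $F$, every endpoint has arbitrarily small open neighborhoods that are upper sets. Moreover, $E(F)$ is Polish.
\end{lemma}

\begin{proof}
The points having arbitrarily small open neighborhoods with connected complement form a $G_\delta$ set. By Theorem~\ref{thm:KM} and homogeneity, this set contains $E(F)$. It contains no interior point $x$ of an arc $[a,b]$, since every continuum containing $a$ and $b$ contains $x$. So it equals $E(F)$.

Now let $U$ be open with connected complement and $t\notin U$. If $y\notin U$, then $[t,y]\sub F\setminus U$. Hence $U$ is an upper set.
\end{proof}

\begin{definition}
A \emph{marking} of $F$ assigns to each blade $B$ a point $m(B)\in B\setminus\{t\}$, in such a way that $m(h[B])=h(m(B))$ for all $h\in H(F)$.
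\end{definition}

\begin{lemma}\label{lem:mark}
Let $m$ be a marking of an endpoint-homogeneous fan $F$.
\begin{enumerate}
\item The set $\bigcup_B[t,m(B)]$ is closed.
\item If $m(B_k)\to m(B)$, then there are $h_k\in H(F)$ with $h_k\to\id$ and $h_k[B]=B_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the closure of $\bigcup_B[t,m(B)]$. It is an $H(F)$-invariant continuum, and it meets each blade $B$ in an arc $[t,q(B)]$ with $q(B)\ge m(B)$. So $G$ is a fan with endpoints $q(B)$, and $H(F)$ acts transitively on them. By Lemma~\ref{lem:upper} for $G$ and Theorem~\ref{thm:Effros}, statement (2) holds with $q$ in place of $m$. It therefore suffices to show that $q=m$.

Fix $B$, and choose blades $B_k$ and points $x_k\le m(B_k)$ with $x_k\to q(B)$. Since $q(B)$ has arbitrarily small upper neighborhoods in $G$, both $m(B_k)$ and $q(B_k)$ converge to $q(B)$. The second convergence gives $h_k\to\id$ with $h_k[B]=B_k$. Then $m(B_k)=h_k(m(B))\to m(B)$, so $m(B)=q(B)$.
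\end{proof}

\begin{theorem}\label{thm:zero}
Let $F$ be an endpoint-homogeneous fan with $0\notin EPG(F)$. Then $EPG(F)\sub\{1\}$, and $F$ is a simple $n$-od or the Cantor fan.
\end{theorem}

\begin{proof}
Write $E=E(F)$. Since $t\notin\cl E$, taking the least point $m(B)$ of $B\cap\cl E$ defines a marking. The set of all the $m(B)$ equals $\cl E\cap\bigcup_B[t,m(B)]$, which is compact by Lemma~\ref{lem:mark}(1). By Lemma~\ref{lem:mark}(2), every sequence of blades has a subsequence of the form $h_k[B]$ with $h_k\to\id$. Hence $E$ is compact, and $EPG(F)\sub\{1\}$.

Suppose $x_k\to x$. Every subsequence has a further subsequence along which $x_k=h_k(y_k)$, with $h_k\to\id$ and all $y_k$ on one blade. Then $y_k\to x$, and $[t,x_k]=h_k\big[[t,y_k]\big]\to[t,x]$. So $F$ is smooth. The smooth fans with invariant $\emptyset$ or $\{1\}$ are the $n$-ods and the Cantor fan \cite[Observation 5.1]{BG}.
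\end{proof}

\begin{theorem}\label{thm:one}
Let $F$ be an endpoint-homogeneous fan with $EPG(F)\neq[0,1]$. Then $1$ is not a limit point of $EPG(F)$.
\end{theorem}

\begin{proof}
Write $E=E(F)$. We first show that $\tip:F\setminus\{t\}\to E$ has a dense set of points of continuity.

Fix $\eps>0$. Cover $E$ by countably many open upper sets $U_i$ of diameter less than $\eps$, and write $U_i=\bigcup_jD_{ij}$ with each $D_{ij}$ closed. Let $A_{ijn}$ be the union of all subcontinua that meet $D_{ij}$ and have distance at least $1/n$ from $t$. This set is closed, by compactness of the hyperspace of subcontinua. The arcs $[x,\tip(x)]$ show that the $A_{ijn}$ cover $F\setminus\{t\}$.

A continuum missing $t$ lies in one blade, and $U_i$ is an upper set. Hence $\tip[A_{ijn}]\sub U_i$. By the Baire Category Theorem, the interiors of the $A_{ijn}$ have dense union in $F\setminus\{t\}$, and on this union the oscillation of $\tip$ is less than $\eps$. Intersecting these dense open sets for $\eps=1,\frac12,\frac13,\dots$ gives a dense set of points of continuity.

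By hypothesis $E$ is not dense, so there is a point of continuity $x\notin\cl E$. Suppose $y\ge x$ is the limit of endpoints $e_k$. Passing to a subsequence, the arcs $[t,e_k]$ converge to a continuum containing $t$ and $y$, and hence $x$. Choose $x_k\in[t,e_k]$ with $x_k\to x$. For large $k$ we have $e_k=\tip(x_k)$, so $y=\tip(x)$. Thus the nondegenerate arc $[x,\tip(x)]$ meets $\cl E$ only in $\tip(x)$.
\end{proof}

These two theorems and Section 3 prove the first main result.

\begin{corollary}
A set is the invariant of an endpoint-homogeneous fan if and only if it is allowed.
\end{corollary}

\section{Classifying fans by semigroups}

We begin by showing that a smooth fan can be recovered from the closure of its endpoints, viewed as an ordered space.

\begin{lemma}\label{lem:extend}
Let $F,F'$ be smooth fans with tops $t,t'$. Put $Z=\cl{E(F)}\cup\{t\}$ and $Z'=\cl{E(F')}\cup\{t'\}$. If $\phi:Z\to Z'$ is both a homeomorphism and an order isomorphism, then $\phi$ extends to a homeomorphism $F\to F'$.
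\end{lemma}

\begin{proof}
Let $\rho'$ be a height function on $F'$, and put $f=\rho'\circ\phi$. Suppose $x<y$ lie on a blade $B$ of $F$. Interpolating across the gaps of $Z\cap B$ extends $f|_{Z\cap B}$ to a strictly increasing function on $B$. Use its values at $x$ and $y$ to extend $f$ to the closed set $Z\cup\{x,y\}$. The result is continuous and order-preserving. So by Theorem~\ref{thm:Nachbin}, $f$ has a continuous order-preserving extension $f_{xy}:F\to I$ with $f_{xy}(x)<f_{xy}(y)$.

This inequality persists on a neighborhood of the pair $(x,y)$. By the Lindel\"of property, some sequence $f_1,f_2,\dots$ of these extensions separates all pairs $x<y$. Then $\tilde f=\sum_i2^{-i}f_i$ is a continuous extension of $f$ that is strictly increasing on every blade.

The map $\phi$ sends $t$ to $t'$. It sends $E(F)$ onto $E(F')$, as these are the sets of maximal elements. Put $h(t)=t'$, and for $x\ne t$ let $h(x)$ be the point of $[t',\phi(\tip(x))]$ at height $\tilde f(x)$. This is a bijection extending $\phi$.

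To prove continuity, suppose $x_k\to x$ and $h(x_k)\to x'$. Then $\rho'(x')=\tilde f(x)$, which gives $x'=h(x)$ if $x=t$. If $x\ne t$, we may assume $\tip(x_k)\to z\in Z$. The orders are closed, so $x\le z$ and $x'\le\phi(z)\le\phi(\tip(x))$. Again $x'=h(x)$. By compactness, $h$ is a homeomorphism.
\end{proof}

For the rest of this section, $Y$ is a set of one of two kinds:
\begin{itemize}
\item[$\circ$] \emph{the finite case:} $Y$ is finite and $0\in Y\sub[0,1)$;
\item[$\circ$] \emph{the interval case:} $Y=\{0\}\cup[a,M]$ with $0<a<M<1$.
\end{itemize}
In both cases $M=\max Y$ and $Q=Y\cup\{1\}$, and $X$ is either $Y$ or $Q$.

\begin{definition}
In the finite case, a set $S$ of nondecreasing maps $Q\to Q$ is an \emph{admissible semigroup} if
\begin{enumerate}
\item $S$ is closed under composition,
\item each $s\in S$ satisfies $s(0)=0$ and $s(y)<y$ for $y>0$, and
\item $\{s(1):s\in S\}=Y$.
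\end{enumerate}
In the interval case, the only admissible semigroup is, by definition, the set of all maps $Q\to Y$ that vanish on $Y$.
\end{definition}

In either case, all sufficiently long products in $S$ are zero. Fix a countable, uniformly dense set $S_0\sub S$. On the alphabet $S_0\times\N$, let $s_{(s,i)}$ be the extension of $s$ to $I$ that is affine on the gaps of $Q$. This is a system adapted to $Y$, which we denote $\s(S)$.

Now let $F$ be any endpoint-homogeneous smooth fan with invariant $X$, and write $E=E(F)$. For $e\in E$, let
\[
p_e:Q\to[t,e]\cap\cl E
\]
be an increasing homeomorphism. It is unique in the finite case. In the interval case we take the one for which $\rho\circ p_e$ is affine on $[a,M]$.

Let $d$ be the uniform metric on maps $Q\to F$. Write $e_k\to\infty$ if no subsequence of the $e_k$ converges in $E$. Let $\partial$ be the set of uniform limits of sequences $p_{e_k}$ with $e_k\to\infty$.

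\begin{lemma}\label{lem:boundary}
With this notation:
\begin{enumerate}
\item $E$ is locally compact, noncompact and zero-dimensional, and $e\mapsto p_e$ is an embedding.
\item If $e_k\to\infty$, then a subsequence of the $p_{e_k}$ converges uniformly.
\item There is a unique admissible semigroup $S(F)$ such that
\[
\partial=\{p_e\circ s:e\in E,\ s\in S(F)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call $y\in Q\setminus\{0\}$ \emph{marked} if it is not interior to an interval contained in $Q$. There are finitely many marked points, and for each of them $[t,e]\mapsto p_e(y)$ is a marking.

(1) The set $\cl E\setminus E=\cl E\cap\bigcup_e[t,p_e(M)]$ is closed. This follows from Lemma~\ref{lem:mark}(1) if $M>0$, and is trivial if $M=0$. So $E$ is locally compact. It is noncompact because $t\in\cl E$, and zero-dimensional because $\kappa$ embeds its compact subsets in $K$.

If $e_k\to e$ in $E$, then Lemma~\ref{lem:mark}(2), applied to the marking by endpoints, gives $p_{e_k}(y)\to p_e(y)$ for all marked $y$. In the interval case this convergence extends uniformly to $[a,M]$, since $\kappa(e_k)\to\kappa(e)$ and the heights are affine there. So $e\mapsto p_e$ is continuous. Its inverse is evaluation at $1$.

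(2) Pass to a subsequence along which $p_{e_k}(y)$ converges for each marked $y$. The order is closed, so the limits lie on one blade $[t,e]$. They have the form $p_e(s(y))$, with $s(y)\in Q$ nondecreasing in $y$. Lemma~\ref{lem:mark}(1) gives $s(y)\le y$. Equality would give $e_k\to e$ by Lemma~\ref{lem:mark}(2), so $s(y)<y$. Putting $s(0)=0$ finishes the finite case.

In the interval case, $s(a)<a$ forces $s(a)=0$. If $s(M)>0$, the arcs $[p_{e_k}(a),p_{e_k}(M)]\sub\cl E$ would converge to the nondegenerate arc $[t,p_e(s(M))]$. This is impossible, as $t$ is isolated in $[t,e]\cap\cl E$. So $s(M)=0$, and $p_{e_k}\to t$ uniformly on $Y$. Hence $p_{e_k}\to p_e\circ s$, where $s$ vanishes on $Y$ and $s(1)\in Y$.

(3) Let $S_e$ be the set of $s:Q\to Q$ with $p_e\circ s\in\partial$. We have just seen that every member of $\partial$ has this form for some $e$. Note that $p_e\circ s=p_{e'}\circ s'$ implies $s=s'$. So all members of $S_e$ have the properties found in (2), and $S(F)$ is unique if it exists.

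For $y\in Y$, the point $p_e(y)$ is a limit of endpoints $e_k$, and necessarily $e_k\to\infty$. By (2), it follows that $\{s(1):s\in S_e\}=Y$. This identifies $S_e$ in the interval case.

In the finite case, $h\circ p_e=p_{h(e)}$ for all $h\in H(F)$, so $S=S_e$ does not depend on $e$. Let $s,s'\in S$, and choose $e_k$ with $p_{e_k}\to p_e\circ s$. The maps $p_{e_k}\circ s'$ belong to $\partial$ and converge to $p_e\circ s\circ s'$. The set $\partial$ is closed, being the intersection over compact $L\sub E$ of the closures of $\{p_{e'}:e'\notin L\}$. Therefore $s\circ s'\in S$.
\end{proof}

We show next that $X$ and $S(F)$ determine $F$. The plan is to arrange the endpoints in a tree, giving each one a parent whose blade it approximates. Matching small clopen sets with nearly closest boundary points is a device that goes back to Knaster and Reichbach \cite{KR}.

\begin{theorem}\label{thm:model}
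The fan $F$ is homeomorphic to $F(\s(S),C)$, where $S=S(F)$, and $C$ is a singleton if $1\notin X$ and a Cantor set if $1\in X$.
\end{theorem}

\begin{proof}
Metrize $E$ by $d(p_e,p_{e'})$. By Lemma~\ref{lem:boundary}(1), we can partition $E$ into nonempty compact open sets $C_0,C_1,\dots$ with $\diam C_k\to0$. If $1\notin X$, then $E$ is discrete, and we take these sets and the sets $D_k$ below to be singletons. If $1\in X$, then $E$ has no isolated points, so all its nonempty compact open subsets are Cantor sets.

\medskip
\noindent\textbf{Claim:} For $k\ge1$ there are a compact open set $D_k\sub C_0\cup\dots\cup C_{k-1}$, a homeomorphism $\pi_k:C_k\to D_k$, and a map $\tau_k\in S_0$, such that
\begin{itemize}
\item[(a)] the numbers $\delta_k=\sup_{e\in C_k}d(p_e,p_{\pi_k(e)}\circ\tau_k)$ tend to $0$;
\item[(b)] for each $e\in E$ and $s\in S_0$, there are infinitely many $k$ with $e\in D_k$ and $\tau_k=s$.
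\end{itemize}

\smallskip
\noindent\emph{Proof of Claim:} Write $S_0$ as an increasing union of finite sets $T_r$. At stage $r=1,2,\dots$, partition $C_0\cup\dots\cup C_r$ into finitely many nonempty compact open sets $D$ of diameter less than $1/r$. For each such $D$ and each $s\in T_r$, pick $e\in D$. Since $p_e\circ s\in\partial$, there is an unused index $k>r$ with $d(p_{e'},p_e\circ s)<1/r$ for some $e'\in C_k$. Put $D_k=D$ and $\tau_k=s$, and let $\pi_k$ be any homeomorphism. Then $\delta_k\le\diam C_k+2/r$. This ensures (b). Each stage uses finitely many indices, so (a) holds along the indices used.

For the remaining indices, consider
\[
\eps_k=\inf\{d(p_{e'},p_e\circ s):e'\in C_k,\ e\in C_0\cup\dots\cup C_{k-1},\ s\in S_0\}.
\]
By Lemma~\ref{lem:boundary}, any sequence of maps $p_{e'}$ with the $e'$ taken from distinct sets $C_k$ has a subsequence converging to some $p_e\circ s$ with $s\in S$. As $S_0$ is dense in $S$, this shows $\eps_k\to0$. For each unused $k$, choose $e',e,s$ within $1/k$ of the infimum. Put $\tau_k=s$, let $D_k\sub C_0\cup\dots\cup C_{k-1}$ be a compact open neighborhood of $e$ of diameter less than $1/k$, and let $\pi_k$ be any homeomorphism. Then $\delta_k\le\diam C_k+\eps_k+2/k$.
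\hfill$\dashv$
\medskip

For a letter $\lambda=(s,i)$, define $\theta_\lambda:E\to E$ by $\theta_\lambda(e)=\pi_k^{-1}(e)$, where $k$ is the $i$th index with $e\in D_k$ and $\tau_k=s$. This index exists by (b) and is locally constant in $e$, so $\theta_\lambda$ is continuous. Each point of $C_k$, $k\ge1$, equals $\theta_\lambda(e)$ for exactly one pair $(\lambda,e)$, and this $e$ lies in an earlier piece. No point of $C_0$ has this form. Hence, with $C=C_0$, the recursion
\[
e_{\emptyset,c}=c,\qquad e_{w\lambda,c}=\theta_\lambda(e_{w,c})
\]
defines a bijection $W\times C\to E$ that is continuous in $c$. Write $p_{w,c}$ for $p_{e_{w,c}}$.

For each $k$, only finitely many words $w$ satisfy $e_{w,c}\in C_k$ for some $c$. This follows by induction on $k$: for $k\geq1$, the last letter of $w$ is $(\tau_k,i)$ with $i\le k$, and the rest of $w$ occurs in an earlier piece. Put
\[
\eta(w\lambda)=\sup_{c\in C}d(p_{w\lambda,c},\,p_{w,c}\circ s_\lambda),
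\]
where the maps of the system are restricted to $Q$. By (a), for each $\eps>0$ only finitely many words have $\eta>\eps$. Composition on the right does not increase $d$, so
\begin{equation}\label{eq:tele}
d(p_{v\mu_1\dots\mu_r,c},\,p_{v,c}\circ s_{\mu_1\dots\mu_r})\le\sum_{i=1}^r\eta(v\mu_1\dots\mu_i).
\end{equation}

By Theorem~\ref{thm:words}, the closure of the endpoints of $F(\s(S),C)$ is $\bigcup_{w,c}\gamma_{w,c}[Q]$. The formula
\[
\phi(\gamma_{w,c}(y))=p_{w,c}(y)\qquad(y\in Q)
\]
defines an order isomorphism from this set onto $\cl E$. We check that it respects the limits in Lemma~\ref{lem:limits}.

For kind (I), this follows from the continuity of $c\mapsto p_{w,c}$. For kind (II), apply \eqref{eq:tele} to the last $N$ letters of $w_k$, where products of length $N$ vanish. The right side tends to $0$, so $p_{w_k,c_k}\to t$ uniformly. For kind (III), apply \eqref{eq:tele} to the letters of $\lambda_ku_k$. There are boundedly many terms, and each involves a word beginning with $v\lambda_k$, so their sum tends to $0$. Hence $p_{w_k,c_k}(y_k)\to p_{v,c}(z)$.

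Thus $\phi$ is a continuous bijection between compact spaces, and Lemma~\ref{lem:extend} completes the proof.
\end{proof}

\begin{corollary}\label{cor:class}
For $X$ as above, $F\mapsto S(F)$ is a bijection from the homeomorphism types of endpoint-homogeneous smooth fans with invariant $X$ onto the admissible semigroups. In particular, $\nu(X)=1$ in the interval case.
\end{corollary}

\begin{proof}
In the finite case $S(F)$ is defined topologically, and in the interval case it has only one possible value. So the map is well defined. It is injective by Theorem~\ref{thm:model}.

Given an admissible $S$, the fan $F(\s(S),C)$ has invariant $X$ for the appropriate $C$. In the finite case its maps $p_e$ are the $\gamma_{w,c}|_Q$. By Lemma~\ref{lem:limits}, its semigroup consists of the zero map and the products of members of $S$, and so it equals $S$.
\end{proof}

\begin{example}\label{ex:count}
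Suppose $0\in X$ and $X\cap(0,1)$ has $n$ points. Identify $Q$ with $\{0,1,\dots,n+1\}$, and let $\sigma_n=\nu(X)$ be the number of admissible semigroups. For $n\le1$, a map satisfying condition (2) is determined by its last value, so $\sigma_0=\sigma_1=1$.

For $n=2$, record $s$ by the digits $s(2)s(3)$. The possible maps are $00$, $01$, $02$, $11$ and $12$, and every product is $00$ or $01$. An admissible semigroup contains $00$, at least one of $02,12$, and at least one of $01,11$. Since $11\circ02=11\circ12=01$, it always contains $01$. So it consists of $00$ and $01$, a nonempty subset of $\{02,12\}$, and possibly $11$. Thus $\sigma_2=6$.

In general, the number of nondecreasing maps satisfying condition (2) is the Catalan number $\Cat_{n+1}$. Exactly $\Cat_n$ of them satisfy $s(i)\le\max\{i-2,0\}$ for all $i$, and these include all products. Any subset containing these maps and $i\mapsto\max\{i-1,0\}$ is admissible. Hence, for $n\ge1$,
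\[
2^{\Cat_{n+1}-\Cat_n-1}\le\sigma_n\le2^{\Cat_{n+1}}.
\]
In particular, $1<\sigma_n<\aleph_0$ for $n\ge2$.
\hfill$\dashv$
\end{example}

\section{Sets with many fans}

We now treat the remaining allowed sets. For these, a fan can record a second closed set inside its invariant.

\begin{lemma}\label{lem:pairs}
Let $Y\sub I$ be closed and infinite, with $0\in Y$. There are $2^{\aleph_0}$ closed sets $A$ with $0\in A\sub Y$ such that no increasing homeomorphism of $I$ preserving $Y$ maps one of them onto another.
\end{lemma}

\begin{proof}
Suppose $Y$ is countable. Its derived set has an isolated point $z$, so some strictly monotone sequence $z_0,z_1,\dots$ of consecutive nonzero points of $Y$ converges to $z$. For $P\sub\N$, let $A_P=\{0,z,z_0\}\cup\{z_k:k\in P\}$. The point $z_0$ is the greatest point of every $A_P$ or the least positive point of every $A_P$. An increasing homeomorphism preserving $Y$ and mapping $A_P$ onto $A_{P'}$ therefore fixes $z_0$. It then fixes every $z_k$, so $P=P'$.

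Suppose $Y$ is uncountable. Choose $0<z_1<z_2<\cdots$ so that each $Y\cap(z_k,z_{k+1})$ is uncountable. Given positive integers $n_1,n_2,\dots$, choose in $Y\cap(z_k,z_{k+1})$ a Cantor set followed by $n_k$ further points. Let $A$ be the closure of the union of these sets with $\{0\}$. The $n_k$ can be recovered as the lengths of the successive runs of isolated points of $A\setminus\{0\}$.
\end{proof}

\begin{theorem}\label{thm:many}
Let $Y$ be infinite and compact, with $0\in Y\sub[0,1)$, and not of the form $\{0\}\cup[a,M]$ with $a>0$. Then $\nu(Y)=\nu(Y\cup\{1\})=2^{\aleph_0}$.
\end{theorem}

\begin{proof}
There are only $2^{\aleph_0}$ homeomorphism types of compact metric spaces, so we need only the lower bound.

Let $M=\max Y$. If $Y=[0,M]$, put $\xi=M/2$ and $\xi'=M$. Otherwise, the hypothesis gives $0<\xi<\xi'$ in $Y$ with $(\xi,\xi')\cap Y=\emptyset$. For $a\in Y$, define $r_a:I\to I$ by
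\[
r_a=0\text{ on }[0,\xi],\qquad r_a=\min\{a,\xi\}\text{ on }[\xi',M],\qquad r_a(1)=a,
\]
with $r_a$ affine on $[\xi,\xi']$ and on $[M,1]$. Then $r_a[Y\cup\{1\}]\sub Y$.

Let $A$ be closed, with $0\in A\sub Y$. Enlarge a basic system for $Y$ by the maps $r_a$, for $a$ in a countable dense subset of $A$, each taken infinitely often. Every map in this family sends $I$ into $[0,M]$, sends $[0,M]$ into $[0,\xi]$, and vanishes on $[0,\xi]$. So we obtain a system $\s$ adapted to $Y$. Let $F_A=F(\s,C)$, with $C$ chosen to give the desired invariant.

On a blade $B=\gamma_{v,c}[I]$, the point $m(B)=\gamma_{v,c}(M)$ is topologically distinguished: it is the last limit of endpoints that is not an endpoint. Call a non-endpoint $x\ne t$ \emph{special} if there are blades $B_k$ whose endpoints converge to $x$, while the $m(B_k)$ converge to a point other than $t$.

For a nonempty word $w$, we have $s_w(M)>0$ only when $w$ is a single letter whose map is some $r_a$ with $a>0$. In that case $(s_w(M),s_w(1))=(\min\{a,\xi\},a)$. By Lemma~\ref{lem:limits}, the special points on $\gamma_{v,c}[I]$ are therefore exactly those of $\gamma_{v,c}[A\setminus\{0\}]$.

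Restricted to a blade, a homeomorphism $F_A\to F_{A'}$ thus induces an increasing homeomorphism of $I$ that preserves $Y$ and maps $A$ onto $A'$. Now apply Lemma~\ref{lem:pairs}.
\end{proof}

Combining this with Corollary~\ref{cor:class}, Example~\ref{ex:count}, and the known cases $\{1\}$ and $[0,1]$ gives the second main result.

\begin{corollary}
Let $X$ be a nonempty allowed set.
\begin{enumerate}
\item If $X=[0,1]$, or $X\cap(0,1)$ is empty, a point, or a compact interval, then $\nu(X)=1$.
\item If $X\cap(0,1)$ is finite with $n\ge2$ points, then $\nu(X)=\sigma_n$, which is finite and greater than $1$.
\item In all other cases, $\nu(X)=2^{\aleph_0}$.
\end{enumerate}
\end{corollary}

An equivalence relation on a standard Borel space is \emph{classifiable by countable structures} if some Borel map assigns countable structures to its points so that two points are equivalent exactly when their structures are isomorphic. The relation on $I^\N$ given by $\alpha_n-\beta_n\to0$ is not classifiable by countable structures. This is a consequence of Hjorth's turbulence theorem \cite{Hj}; see \cite{KV}.

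\begin{theorem}
Let $x_n=\frac12-\frac1{n+4}$ and $X=[0,\frac14]\cup\{x_n:n\in\N\}\cup\{\frac12\}$. There is a Borel map $\alpha\mapsto F_\alpha$ from $I^\N$ to the hyperspace of the Hilbert cube such that each $F_\alpha$ is an endpoint-homogeneous smooth fan with invariant $X$, and
\[
F_\alpha\text{ is homeomorphic to }F_\beta\iff\alpha_n-\beta_n\to0.
\]
Consequently, these fans are not classifiable by countable structures.
\end{theorem}

\begin{proof}
Let $q_1,q_2,\dots$ enumerate the rationals of $[\frac18,\frac14]$. Put $\hat\alpha_{2n-1}=q_n$ and $\hat\alpha_{2n}=(1+\alpha_n)/8$. Let $\chi_n$ equal $0$ on $[0,x_n]$ and $1$ on $[x_{n+1},1]$, and be affine in between. Enlarge a fixed basic system for $X$ by one new letter $n$ for each $n\in\N$, with
\[
s^\alpha_n=\hat\alpha_n\chi_n.
\]
All the maps send $I$ into $[0,\frac12]$, send $[0,\frac12]$ into $[0,\frac14]$, and vanish on $[0,\frac14]$. They form a system $\s^\alpha$ adapted to $X$. Let $F_\alpha=F(\s^\alpha)\sub I^W$.

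Each point $\gamma^\alpha_w(y)$ depends continuously on $\alpha$. So $\{\alpha:F_\alpha\cap U\ne\emptyset\}$ is open for every open $U$, and $\alpha\mapsto F_\alpha$ is Borel.

The maps $s_n^\alpha$ take values in $[0,\frac14]$. Hence $s^\alpha_w\equiv0$ whenever a new letter occurs in $w$ after the first position. This has two consequences.
\begin{itemize}
\item[(a)] $\|s^\alpha_{nu}-s^\beta_{nu}\|_\infty\le|\hat\alpha_n-\hat\beta_n|$ for a new letter $n$, and $s^\alpha_{\lambda u}=s^\beta_{\lambda u}$ for a basic letter $\lambda$.
\item[(b)] The only nonempty word $w$ with $s^\alpha_w(x_n)\ne s^\alpha_w(x_{n+1})$ is the single letter $n$. (Words ending in a basic letter vanish on $[0,\frac12]$.)
\end{itemize}
If $\alpha_n-\beta_n\to0$, then (a) and Lemma~\ref{lem:limits} show that the bijection $\gamma^\alpha_w(y)\mapsto\gamma^\beta_w(y)$ is a homeomorphism.

Conversely, let $h:F_\alpha\to F_\beta$ be a homeomorphism. By endpoint-homogeneity, we may assume that $h\circ\gamma^\alpha_\emptyset=\gamma^\beta_\emptyset\circ g$ for an increasing homeomorphism $g$ of $I$. The blade indexed by the letter $n$ is mapped to the blade indexed by some nonempty word $w_n$. Every increasing homeomorphism of $I$ preserving $X$ fixes all the $x_j$, so $h(\gamma^\alpha_n(x_j))=\gamma^\beta_{w_n}(x_j)$ for all $j$.

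Now $\gamma^\alpha_n(x_n)\to t$, and the distance from $\gamma^\alpha_n(x_{n+1})$ to $\gamma^\alpha_\emptyset(\hat\alpha_n)$ tends to $0$. Apply the uniformly continuous map $h$ and read the coordinate at the empty word. This gives
\[
s^\beta_{w_n}(x_n)\to0\qquad\text{and}\qquad s^\beta_{w_n}(x_{n+1})-g(\hat\alpha_n)\to0.
\]
Since $g(\hat\alpha_n)\ge g(\frac18)>0$, statement (b) forces $w_n=n$ for large $n$. Therefore $\hat\beta_n-g(\hat\alpha_n)\to0$.

The odd indices give $q_n-g(q_n)\to0$. Every point of $[\frac18,\frac14]$ is a cluster point of the $q_n$, so $g$ is the identity on this interval. The even indices now give $\alpha_n-\beta_n\to0$.
\end{proof}

\section{Open problems, and one more example}

We close with the example answering \cite[Problem 7.7]{BG}, and with some questions that our methods leave open.

\begin{example}
Let $X=\{0,\frac13,\frac23\}$. In the notation of Example~\ref{ex:count}, let $F_1$ and $F_2$ be the fans with semigroups $\{00,01,02\}$ and $\{00,01,12\}$. Identifying their tops gives a smooth fan $F$, which is $X$-EPG because $0\in X$. The set of all points $p_e(\frac23)$, $e\in E(F)$, is invariant under $H(F)$. Its closure contains $p_e(\frac13)$ when $e\in F_2$, but not when $e\in F_1$. So $F$ is not endpoint-homogeneous.
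\hfill$\dashv$
\end{example}

Thus either smoothness (by \cite{BG}) or endpoint-homogeneity (by Section 4) forces an $X$-EPG fan to have $X$ allowed, although the first does not imply the second. If both are dropped, other sets occur \cite[Example 7.4]{BG}. We have not determined which ones; this is \cite[Problem 7.3]{BG}.

Theorem~\ref{thm:zero} characterizes the Cantor fan among endpoint-homogeneous fans without assuming smoothness. One may ask the same for the Lelek fan.

\begin{problem}
Is every endpoint-homogeneous fan with a dense set of endpoints smooth?
\end{problem}

By \cite[Theorems 5.3 and 5.4]{AHJ}, a positive answer would rule out non-smooth fans that are $\frac13$- or $\frac14$-homogeneous.

\begin{problem}
For which infinite allowed sets $X$ are the endpoint-homogeneous smooth fans with invariant $X$ classifiable by countable structures?
\end{problem}

\end{document}
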